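\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\an}[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strichartz estimates on warped products]
{A first order proof of global Strichartz estimates for the Dirac equation on warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

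\begin{abstract}
We give a short proof of the global weighted Strichartz estimates of Ben-Artzi, Cacciafesta, de Suzzoni and Zhang for the Dirac equation on warped products of dimension $n\geq3$. It rests on one monotone quantity for the radial first order system, needs weaker assumptions on the metric, and uses no estimate for the wave or Klein--Gordon equation. For general data in the spherically symmetric case, the loss of angular derivatives drops from $5/p$ to $1/p$. On a single angular mode $\mu$, we recover the stated factor $|\mu|^{5/p}$ for $p\leq12$, and for all $p$ if the datum is measured in the conserved norm. With the purely radial norm we show that this factor is false for large $p$, and we prove a replacement.
\end{abstract}

\maketitle

\section{The radial Dirac equation on warped products}\label{sec:intro}

The dispersive behaviour of the Dirac flow on static curved spaces was studied by Cacciafesta and de Suzzoni, who obtained local smoothing estimates in \cite{CdS1} and, under spherical symmetry, local-in-time Strichartz estimates in \cite{CdS2}. Global estimates were then proved by Ben-Artzi, Cacciafesta, de Suzzoni and Zhang \cite{BCSZ} in the following setting. Let $n\geq3$, let $(\K^{n-1},g_\K)$ be a compact spin manifold, and give $\Sigma=\R^+_r\times\K^{n-1}$ the metric
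\[
dr^2+\varphi(r)^2g_\K .
\]
If $\mathcal D$ is the Dirac operator of $\Sigma$ and $m\in\R$ is the mass, the equation reads
\begin{equation}\label{dirac}
i\partial_tu=Hu,\qquad H=\mathcal D+m\beta,\qquad u(0)=u_0 .
\end{equation}
By the classical separation of variables \cite{Chou,Bar,Thaller}, $H$ is an orthogonal sum of the radial operators
\begin{equation}\label{hmu}
h_\mu=\begin{pmatrix} m&-\big(\partial_r+\frac{n-1}2\frac{\varphi'}\varphi\big)+\frac\mu\varphi\\[2pt]
\big(\partial_r+\frac{n-1}2\frac{\varphi'}\varphi\big)+\frac\mu\varphi&-m\end{pmatrix}
\end{equation}
on $L^2_\varphi=L^2(\R^+,\varphi^{n-1}dr;\C^2)$, where $\mu$ runs over the eigenvalues of the Dirac operator $\mathcal D_\K$ of $\K^{n-1}$.

The proof in \cite{BCSZ} squares $h_\mu$ and arrives at two Klein--Gordon equations with potentials of critical decay. It then combines the resolvent estimate of \cite{DZ}, the smoothing theory for square roots of \cite{DAncona}, the Euclidean Strichartz estimates and the perturbation argument of \cite{RS}. The modes are summed by Littlewood--Paley theory on the sphere. Later works \cite{CdSM,HH} remove the symmetry assumption, but they require the metric to tend to the flat one at a prescribed rate, and so do not contain the results of \cite{BCSZ}.

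\medskip

Our purpose is to show that one can stay with the first order system. The hypotheses of \cite{BCSZ} force $\varphi$ to be increasing. For such $\varphi$, an explicit quadratic form in the two components of a stationary solution is monotone in $r$, and this gives local smoothing uniformly in $\mu$ (Lemma \ref{lem:key}). As the problem is one dimensional, the inequalities of Hardy and Sobolev then turn local smoothing into Strichartz estimates, the endpoint $p=2$ included.

The general ideas behind these two steps are not new. The monotone quantity is of the Sonin--P\'olya type \cite[\S7.31]{Szego}. Related functionals are used for Dirac systems in \cite{Schmidt}, and for resolvent estimates of Schr\"odinger operators in \cite{Datchev,LLST}. The passage from stationary to time dependent bounds by Plancherel's theorem is Kato's \cite{Kato}. That radial Strichartz estimates follow from smoothing and a Sobolev embedding was observed by Vilela \cite{Vilela} for the free Schr\"odinger equation; see \cite{HK,DL} for the wave equation, and \cite{Sterbenz,FW} for data with angular regularity. A different way to obtain smoothing without squaring the perturbed Dirac operator, for small potentials on $\R^n$, is found in \cite{CFP}.

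\subsection{Main results}

The function spaces are those of \cite{BCSZ}; we recall them in Subsection \ref{sub:not}.

\begin{definition}\label{def:adm}
A pair $(p,q)\in[2,\infty]\times[2,\infty)$ is \emph{admissible} if
\[
\frac2p=N\Big(\frac12-\frac1q\Big)
\]
with $N=n-1$ (wave pairs) or $N=n$ (Schr\"odinger pairs). For such a pair we write
\[
s=\frac1q-\frac1p,\qquad \alpha=(n-1)\Big(\frac12-\frac1q\Big).
\]
\end{definition}

Both families are allowed for every value of the mass. Note that $\alpha=\frac{n-1}N\cdot\frac2p$, so that $\alpha>1/p$ for finite $p$.

\medskip
\textbf{Assumptions (A).} The function $\varphi\in C^2([0,\infty))$ and the number $\mu_0$ satisfy
\[
\varphi(0)=0,\quad\varphi'(0)=1,\qquad 0<\inf\varphi'\leq\sup\varphi'<\infty,\qquad \sup_{r>0}\frac{\varphi(r)}r<2\mu_0 .
\]

\begin{theorem}\label{thm1}
Assume \textbf{\textup{(A)}} and let $(p,q)$ be admissible. For $|\mu|\geq\mu_0$ the operator $h_\mu$ is self-adjoint with domain $H^1_\varphi$, and for all $v\in H^{1/2}_\varphi$
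\begin{align}
\Big\|\Big(\frac\varphi r\Big)^\alpha e^{-ith_\mu}v\Big\|_{L^p(\R,W^{s,q}_\varphi)}
&\leq C|\mu|^{\frac1p-\alpha}\,\|\an{h_\mu}^{1/2}v\|_{L^2_\varphi},\label{main-a}\\
\Big\|\Big(\frac\varphi r\Big)^\alpha e^{-ith_\mu}v\Big\|_{L^p(\R,W^{s,q}_\varphi)}
&\leq C|\mu|^{\frac12-\frac1{\max(p,q)}}\,\|v\|_{H^{1/2}_\varphi}.\label{main-b}
\end{align}
The constant $C$ depends only on $n,m,p,q,\varphi,\mu_0$.
\end{theorem}

\begin{remark}
The power of $|\mu|$ in \eqref{main-a} is never positive. The norm on its right hand side is conserved by the flow. When $\K^{n-1}=\Sph$, it is equivalent to the $H^{1/2}(\Sigma)$ norm of the spinor with radial part $v$, uniformly in $\mu$; see \eqref{equiv-full}. The norm in \eqref{main-b} counts radial derivatives only.
\end{remark}

Summing over the modes gives an estimate for arbitrary data.

\begin{theorem}\label{thm2}
Let $\K^{n-1}=\Sph$, assume \textbf{\textup{(A)}} with $\mu_0=\frac{n-1}2$, and let $(p,q)$ be admissible. Let $a\in[\frac12,1]$ and $b>0$ satisfy $\frac1{pb}+\frac1{2a}\leq1$; if $p=\infty$, then $b=0$ is allowed too. The solution of \eqref{dirac} satisfies
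\begin{equation}\label{main-c}
\Big\|\Big(\frac\varphi r\Big)^\alpha u\Big\|_{L^p(\R,W^{s,q}(\Sigma))}\leq C\|u_0\|_{H^{a,b}(\Sigma)} .
\end{equation}
\end{theorem}

\subsection{Admissible manifolds and earlier statements: discussion}\label{sub:disc}

All references to statements in \cite{BCSZ} are to the arXiv version of January 2021. Set
\[
V_\mu=\frac{\mu(\mu+\varphi')}{\varphi^2},\qquad
\delta_\varphi(\mu)=\min\Big\{1,\ \inf_{r>0}\big(1+4r^2V_\mu\big),\ \inf_{r>0}\big(1-4r^2(rV_\mu)'\big)\Big\}.
\]
In \cite[Theorem 1.2]{BCSZ}, $\varphi$ is $C^2$ and positive for $r>0$, with $\varphi(0)=0$ and $\varphi'(0)=1$. The eigenvalue $\mu$ satisfies
\begin{equation}\label{old-hyp}
|\mu|\geq\tfrac12,\qquad\delta_\varphi(\mu)>0,\qquad\delta_\varphi(-\mu)>0,\qquad r^2V_\mu\in L^\infty .
\end{equation}
(Two further conditions at infinity are assumed there; we do not need them.) The conclusion is stated as
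\begin{equation}\label{old}
\Big\|\Big(\frac\varphi r\Big)^\alpha e^{-ith_\mu}v\Big\|_{L^p(\R,W^{s,q}_\varphi)}
\leq C|\mu|^{\frac5p+\varepsilon}\Big(\delta_\varphi(\mu)^{\frac1p+\varepsilon}+\delta_\varphi(-\mu)^{\frac1p+\varepsilon}\Big)\|v\|_{H^{1/2}_\varphi},
\end{equation}
with $C$ independent of $\mu$, where $\varepsilon>0$ if $(n,m)=(3,0)$ and $\varepsilon=0$ otherwise. In Subsection \ref{sub:adm} we prove that these hypotheses are a special case of ours.

\begin{proposition}\label{prop:adm}
Fix $\K^{n-1}$ and $\varphi$ as above, and suppose that the set $\mathcal S$ of eigenvalues of $\mathcal D_\K$ satisfying \eqref{old-hyp} is not empty. Then \textbf{\textup{(A)}} holds with $\mu_0=\min_{\mu\in\mathcal S}|\mu|$, and $\inf_{\mu\in\mathcal S}\delta_\varphi(\pm\mu)>0$.
\end{proposition}

The factor containing $\delta_\varphi$ in \eqref{old} is therefore comparable to $1$ on $\mathcal S$. Moreover $\frac12-\frac1q\leq\frac1p$ for all admissible pairs, and $\frac12-\frac1p\leq\frac5p$ for $p\leq12$. Theorem \ref{thm1} thus gives the following.

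\begin{corollary}\label{cor}
On a fixed manifold as in Proposition \ref{prop:adm}, the following hold for every $\varepsilon\geq0$, with $C$ independent of $\mu\in\mathcal S$.
\begin{enumerate}
\item For admissible pairs with $p\leq12$, estimate \eqref{old} holds as stated.
\item For all admissible pairs, it holds with $\|\an{h_\mu}^{1/2}v\|_{L^2_\varphi}$ in place of $\|v\|_{H^{1/2}_\varphi}$.
\item For admissible pairs with $p>12$, it holds with $|\mu|^{\frac12-\frac1p}$ in place of $|\mu|^{\frac5p+\varepsilon}$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:false}
A correction such as (2) or (3) cannot be avoided: we show in the Appendix that \eqref{old} is \emph{false} for $p>6q$ (and small $\varepsilon$), already in Minkowski space. The power $5/p$ comes in \cite[Corollary 3.8]{BCSZ} from interpolating a bound of size $|\mu|^{5/2}$ with the energy estimate, taken to be uniform in $\mu$. In the radial norm the energy estimate costs $|\mu|^{1/2}$. That interpolation then gives $|\mu|^{1/2+4/p}$, and \eqref{main-b} is at least as strong for every $p$. In the remaining window $12<p\leq6q$, which lies inside $(12,14]$, we prove (2) and (3), but we do not decide whether the power $5/p$ is valid with the radial norm.
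\end{remark}

\begin{remark}
Theorem \ref{thm2} contains all of \cite[Theorem 1.3]{BCSZ}, which gives \eqref{main-c} for $\frac5{pb}+\frac1{2a}\leq1$, with strict inequality if $(n,m)=(3,0)$. The assumption there is that $\varphi=r(1+\varphi_1)$ is smooth, with $\varphi'(0)=1$ and $|\varphi_1|+|r\varphi_1'|+|r^2\varphi_1''|\leq c\ll1$. As soon as $c<1$, we have $|\varphi'-1|\leq c$ and $\varphi/r<2\leq n-1$, so \textbf{(A)} holds. If $a>1$ and $\frac5{pb}+\frac1{2a}\leq1$, then Theorem \ref{thm2} applies with $a$ lowered to $1$.
\end{remark}

The paper is organized as follows. In Section \ref{sec:setup} we move the problem to the half-line. Section \ref{sec:main} contains the monotonicity argument and the proof of Theorem \ref{thm1}. In Section \ref{sec:last} we prove Proposition \ref{prop:adm} and Theorem \ref{thm2}.

\subsection{Notations}\label{sub:not}

We write $\an x=(1+x^2)^{1/2}$, and $\|\cdot\|$ for the norm of $L^2(\R^+,dr)$. The space $L^pL^\ell$ is $L^p(\R_t;L^\ell(\R^+,dr))$. Implicit constants never depend on $\mu$, on the data, or on the frequencies $k$ and $K$.

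The space $W^{1,q}_\varphi$ consists of the functions $v$ with $v,v'\in L^q_\varphi=L^q(\R^+,\varphi^{n-1}dr)$. The space $W^{1,q}(\Sigma)$ consists of the spinors which lie in $L^q(\Sigma)$ together with their covariant derivative. The orders $s\in(0,1)$ are defined by complex interpolation and the negative orders by duality. As usual $H^s=W^{s,2}$, and
\[
\|u\|^2_{H^{a,b}(\Sigma)}=\|u\|^2_{H^a(\Sigma)}+\|(-\Delta_{\Sph})^{b/2}u\|^2_{L^2(\Sigma)} .
\]

Under \textbf{(A)} we have $\mu_0>\frac12$ and $\varphi\sim r$. Hence, for $0\leq s\leq1$, the space $W^{s,q}_\varphi$ is the radial part of the Bessel potential space $W^{s,q}(\R^n)$. Every power of $\varphi/r$ is bounded and Lipschitz, so it is a multiplier on these spaces. For interpolation and Sobolev embeddings we refer to \cite{BL}.

We use one further classical fact. Let $2\leq p,\ell<\infty$, and let $F_j\in L^pL^\ell$ be finitely many functions whose Fourier transforms in $t$ are supported in $[2^j,2^{j+1}]$, $j\in\Z$. Then
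\begin{equation}\label{LP}
\Big\|\sum_jF_j\Big\|_{L^pL^\ell}^2\lesssim\sum_j\|F_j\|_{L^pL^\ell}^2 .
\end{equation}
This is the Littlewood--Paley inequality on the line for $L^\ell$-valued functions (\cite{BCP}, \cite[Chapter 5]{HNVW}), followed by Minkowski's inequality.

\section{The setup: reduction to the half-line}\label{sec:setup}

In this section and the next one we assume \textbf{(A)} and $|\mu|\geq\mu_0$.

\subsection{Weighted spinors}

For $1<P\leq2$ let $T_Pv=\varphi^{(n-1)/P}v$, extended by zero to $r\leq0$. This is an isometry of $L^P_\varphi$ onto $L^P(\R^+)$, and for $r>0$
\[
(T_Pv)'=T_P\Big(v'+\frac{n-1}P\frac{\varphi'}\varphi v\Big),\qquad\frac{\varphi'}\varphi\lesssim\frac1r .
\]
As $P<n$, Hardy's inequality in $\R^n$ gives $\|v/r\|_{L^P_\varphi}\lesssim\|v'\|_{L^P_\varphi}$ for $v\in W^{1,P}_\varphi$. Thus $(T_Pv)'$ and $r^{-1}T_Pv$ are in $L^P(\R^+)$, and in particular $T_Pv$ vanishes at $0$. It follows that
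\begin{equation}\label{TP}
T_P:W^{1,P}_\varphi\to W^{1,P}(\R)\quad\text{is bounded.}
\end{equation}
The same formula, with the one dimensional Hardy inequality $\|f/r\|\leq2\|f'\|$, shows that $T_2$ is an isomorphism of $H^1_\varphi$ onto $H^1_0=H^1_0(\R^+;\C^2)$.

\begin{lemma}\label{lem:emb}
Let $2\leq p\leq\ell\leq q<\infty$ and $s=\frac1q-\frac1p$. Then
\begin{align}
\|\varphi^{-(n-1)/q}F\|_{W^{s,q}_\varphi}&\lesssim\|F\|_{L^\ell(\R^+)},\label{emb-rad}\\
\|\varphi^{-(n-1)/q}F\|_{W^{s,q}(\Sigma)}&\lesssim\|F\|_{L^\ell(\R^+;L^q(\K^{n-1}))}.\label{emb-full}
\end{align}
\end{lemma}

\begin{proof}
The $L^2_\varphi$ pairing of $\varphi^{-(n-1)/q}F$ with $v$ equals $\int F\cdot\overline{T_{q'}v}\,dr$. By \eqref{TP} and interpolation, $T_{q'}$ maps $W^{-s,q'}_\varphi$ into $W^{-s,q'}(\R)$. The latter embeds in $L^{\ell'}(\R)$, because $-s=\frac1{q'}-\frac1{p'}$ and $q'\leq\ell'\leq p'$. This proves \eqref{emb-rad} by duality.

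In the polar frame, the covariant derivative of $\Sigma$ in the radial direction is $\partial_r$. So the same argument applies on each ray, and shows that $T_{q'}$ maps $W^{-s,q'}(\Sigma)$ into $L^{q'}(\K^{n-1};L^{\ell'}(\R))$. By Minkowski's inequality this space embeds in $L^{\ell'}(\R;L^{q'}(\K^{n-1}))$, which gives \eqref{emb-full}.
\end{proof}

\subsection{The operator on the half-line}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. From \eqref{hmu},
\[
T_2h_\mu T_2^{-1}=D_m:=D+m\sigma_3,\qquad
D=\begin{pmatrix}0&-\partial_r+W\\ \partial_r+W&0\end{pmatrix},\qquad W=\frac\mu\varphi .
\]
Conjugation by $\sigma_3$ changes $D$ into $-D$, and conjugation by $\sigma_1\sigma_3$ changes $\mu$ into $-\mu$. In statements about $D$ we may therefore take $\mu>0$.

\begin{lemma}\label{lem:hardy}
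The operator $D$ is self-adjoint with domain $H^1_0$, and on this domain
\begin{equation}\label{hardy}
\|Df\|\sim\|f'\|+|\mu|\,\|f/r\| .
\end{equation}
In particular $D$ is injective.
\end{lemma}

\begin{proof}
Let $\mu>0$. The last condition in \textbf{(A)} gives $rW-\frac12\geq c\mu$, with $c>0$ independent of $\mu$. For a scalar $g\in C_c^\infty(0,\infty)$, an integration by parts yields
\[
\re\int_0^\infty(\pm g'+Wg)\,\frac{\bar g}r\,dr=\int_0^\infty\Big(rW\pm\frac12\Big)\frac{|g|^2}{r^2}\,dr\geq c\mu\|g/r\|^2 .
\]
Hence $\mu\|g/r\|\lesssim\|\pm g'+Wg\|$. Since $W\lesssim\mu/r$, estimate \eqref{hardy} follows for test functions, and the closure of $D$ has domain $H^1_0$.

By Weyl's criterion \cite[Section 5]{Weidmann}, $D$ is essentially self-adjoint on test functions if, near each endpoint, some solution of $Df=0$ fails to be square integrable. With $I(r)=\int_1^rW$, both $(e^{-I},0)$ and $(0,e^{I})$ are solutions. We have $e^{-I}\geq r^{-1/2}$ for $r\leq1$ and $e^I\geq1$ for $r\geq1$, so the criterion applies.
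\end{proof}

Thus $h_\mu$ is self-adjoint on $H^1_\varphi$. Since $D$ anticommutes with $\sigma_3$,
\begin{equation}\label{omega}
|D_m|=\omega(D),\qquad\text{where }\omega(k)=\sqrt{k^2+m^2}.
\end{equation}
Finally, for $0\leq a\leq1$,
\begin{equation}\label{equiv}
\|v\|_{H^a_\varphi}\lesssim\|\an{h_\mu}^av\|_{L^2_\varphi}\lesssim|\mu|^a\|v\|_{H^a_\varphi}.
\end{equation}
Indeed, the case $a=1$ follows from \eqref{hardy} and Hardy's inequality, and the other cases by interpolation.

\section{The Dirac system with a monotone potential}\label{sec:main}

\subsection{Local smoothing}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $\lambda>\frac12$, $k\in\R\setminus\{0\}$ and $\rho=|\mu/k|$. For all $f\in H^1_0$,
\[
\|(1+r/\rho)^{-\lambda}f\|^2\lesssim\rho\,\|f\|\,\|(D-k)f\| .
\]
\end{lemma}

\begin{proof}
By the two symmetries of $D$ and by density, we may assume that $\mu,k>0$ and $f\in C_c^\infty(0,\infty)$. Put $x=(f_1+f_2)/\sqrt2$ and $y=(f_2-f_1)/\sqrt2$. Then
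\[
x'=(k+W)y+G_1,\qquad y'=-(k-W)x+G_2,\qquad\text{with } |G|=|(D-k)f| .
\]
Define
\[
E=|y|^2+\zeta|x|^2,\qquad\zeta=\frac{k-W}{k+W}=\frac{\varphi-\rho}{\varphi+\rho}.
\]
The function $\zeta$ is increasing and $|\zeta|\leq1$. When $E$ is differentiated, the terms in $\re(\bar xy)$ cancel:
\[
E'=\zeta'|x|^2+2\re\big(\zeta\bar xG_1+\bar yG_2\big).
\]
Integrating over $(r,\infty)$, we get for every $r\geq0$
\[
E(r)+\int_r^\infty\zeta'|x|^2\leq Q:=2\|f\|\,\|(D-k)f\| .
\]
Hence $E\leq Q$ everywhere and, since $E(0)=0$, also $\int_0^\infty\zeta'|x|^2\leq Q$. Now $1-\zeta=(\varphi+\rho)\zeta'/\varphi'$, so that
\[
|f|^2=E+(1-\zeta)|x|^2\leq Q+C(r+\rho)\zeta'|x|^2 .
\]
Multiply by $(1+r/\rho)^{-2\lambda}$ and integrate. As $2\lambda>1$, each of the two terms contributes $O(\rho Q)$.
\end{proof}

We say that $f$ \emph{has frequency $K>0$} if its spectral measure for $D$ is carried by $\{K\leq|k|\leq2K\}$. For such $f$ we use the notation
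\[
\rho=|\mu|/K,\qquad\theta(r)=(1+r/\rho)^{-1},\qquad u(t)=e^{it\omega(D)}f .
\]

\begin{proposition}\label{prop:smooth}
If $\lambda>\frac12$ and $f$ has frequency $K$, then
\[
\|\theta^\lambda u\|_{L^2L^2}^2\lesssim\rho\,\frac{\omega(K)}K\,\|f\|^2 .
\]
\end{proposition}

\begin{proof}
Splitting $f$ in two, we may assume that its spectrum lies in $J$, where $J$ is one of the intervals $\pm[K,2K]$. Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and let $U(\tau)$ be the Fourier transform in $t$ of $\chi(t/T)u(t)$. Then $(\tau-\omega(D))U(\tau)$ is the transform of $-iT^{-1}\chi'(t/T)u(t)$. Since $\|u(t)\|=\|f\|$, Plancherel's theorem gives
\begin{equation}\label{planch}
\int\|U(\tau)\|^2d\tau\lesssim T\|f\|^2,\qquad\int\|(\omega(D)-\tau)U(\tau)\|^2d\tau\lesssim T^{-1}\|f\|^2 .
\end{equation}
Given $\tau$, choose $k\in J$ such that $\omega(k)$ is the point of $\omega(J)$ nearest to $\tau$. On $J$ we have $|\omega'|\geq K/\omega(K)$, so for all $k'\in J$
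\[
\frac K{\omega(K)}\,|k'-k|\leq|\omega(k')-\omega(k)|\leq|\omega(k')-\tau| .
\]
As $U(\tau)$ has spectrum in $J$, Lemma \ref{lem:key} and the spectral theorem yield
\[
\|\theta^\lambda U(\tau)\|^2\lesssim\rho\,\frac{\omega(K)}K\,\|U(\tau)\|\,\|(\omega(D)-\tau)U(\tau)\| .
\]
Integrate in $\tau$, using Cauchy--Schwarz and \eqref{planch}. This gives the required bound for $\chi(t/T)u$, uniformly in $T$. Let $T\to\infty$ and apply Fatou's lemma.
\end{proof}

\subsection{A weighted space-time estimate}

\begin{proposition}\label{prop:weighted}
Let $2\leq p,\ell<\infty$ and $\gamma=\frac12-\frac1\ell$. Let $\alpha$ be any number with $\alpha>\frac1p$ and $\frac2p\leq\alpha+\gamma\leq1$, and set $\kappa=\alpha+\gamma-\frac1p$. Then
\begin{equation}\label{weighted}
\|r^{-\alpha}e^{-itD_m}f\|_{L^pL^\ell}\lesssim|\mu|^{\frac1p-\alpha}\,\big\||D_m|^\kappa f\big\| .
\end{equation}
\end{proposition}

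\begin{proof}
Split $f$ according to the sign of $D_m$. By \eqref{omega} and time reversal, it is enough to prove \eqref{weighted} with $e^{it\omega(D)}$ in place of $e^{-itD_m}$.

\smallskip
\emph{Step 1: data of frequency $K$.} Let $g=\theta^\alpha u$ and $B=(\rho\,\omega(K)/K)^{1/p}\|f\|$. By H\"older's inequality, $\|g(t)\|^p\leq\|\theta^{p\alpha/2}u(t)\|^2\|f\|^{p-2}$. Since $p\alpha/2>\frac12$, Proposition \ref{prop:smooth} gives
\[
\|g\|_{L^pL^2}\lesssim B .
\]
The same estimate for the datum $Df$ gives $\|\theta^\alpha Du\|_{L^pL^2}\lesssim KB$. We also have $|(\theta^\alpha)'|\leq\theta^\alpha/\rho\leq2K\theta^\alpha$, and therefore $\|Dg\|_{L^pL^2}\lesssim KB$. Put $w=1+\rho/r$. From \eqref{hardy} we obtain
\begin{equation}\label{two}
\|g'\|_{L^pL^2}\lesssim KB,\qquad\|wg\|_{L^pL^2}\lesssim B .
\end{equation}

Fix $t$. Since $w$ is decreasing and $g$ vanishes at $r=0$,
\[
w(r)|g(r)|^2\leq2\int_0^rw|g||g'|\leq2\|wg\|\,\|g'\| .
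\]
Moreover $w\geq1$ and $\alpha\leq1-\gamma$. So H\"older's inequality gives
\[
\|w^\alpha g\|_{L^\ell}\leq\|w^{1-\gamma}g\|_{L^\ell}\leq\|wg\|^{1-2\gamma}\|w^{1/2}g\|_{L^\infty}^{2\gamma}\lesssim\|wg\|^{1-\gamma}\|g'\|^\gamma .
\]
Now $w\theta=\rho/r$, which means that $r^{-\alpha}u=\rho^{-\alpha}w^\alpha g$. Taking the $L^p$ norm in time and using \eqref{two},
\[
\|r^{-\alpha}u\|_{L^pL^\ell}\lesssim\rho^{-\alpha}K^\gamma B
=|\mu|^{\frac1p-\alpha}K^{\alpha+\gamma-\frac2p}\,\omega(K)^{\frac1p}\|f\|
\leq|\mu|^{\frac1p-\alpha}\|\omega(D)^\kappa f\| .
\]
In the last inequality we used $K\leq\omega(K)$ and $\alpha+\gamma\geq\frac2p$.

\smallskip
\emph{Step 2: summation.} Let $\Omega=\omega(D)-|m|$ and $f_j=\mathbf 1_{[2^j,2^{j+1})}(\Omega)f$ for $j\in\Z$. Since $D$ is injective, $f$ is the orthogonal sum of the $f_j$. Each $f_j$ has frequency $K_j=\sqrt{2^j(2^j+2|m|)}$, because $K_{j+1}\leq2K_j$. The function $F_j=r^{-\alpha}e^{it\Omega}f_j$ has its Fourier transform in $t$ supported in $[2^j,2^{j+1}]$. By \eqref{LP} and Step 1, the series $\sum F_j$ converges in $L^pL^\ell$, and
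\[
\Big\|\sum_jF_j\Big\|_{L^pL^\ell}^2\lesssim|\mu|^{\frac2p-2\alpha}\sum_j\|\omega(D)^\kappa f_j\|^2=|\mu|^{\frac2p-2\alpha}\|\omega(D)^\kappa f\|^2 .
\]
The sum is $e^{-it|m|}r^{-\alpha}e^{it\omega(D)}f$, so the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sub:proof}

Let $s$ and $\alpha$ be as in Definition \ref{def:adm}.

\smallskip
\emph{The case $p\leq q$.} With $f=T_2v$ we have
\[
\Big(\frac\varphi r\Big)^\alpha e^{-ith_\mu}v=\varphi^{-(n-1)/q}\,r^{-\alpha}e^{-itD_m}f .
\]
We apply \eqref{emb-rad} and then Proposition \ref{prop:weighted}, with the following choice of $\ell$:
\begin{equation}\label{choice}
\begin{array}{llll}
\text{wave pairs:}&\ell=p,\quad&\alpha+\gamma=\frac12+\frac1p,\quad&\kappa=\frac12;\\[4pt]
\text{Schr\"odinger pairs:}\quad&\ell=q,&\alpha+\gamma=\frac2p,&\kappa=\frac1p .
\end{array}
\end{equation}
In both cases $\alpha>\frac1p$ and $\frac2p\leq\alpha+\gamma\leq1$. We obtain
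\[
\Big\|\Big(\frac\varphi r\Big)^\alpha e^{-ith_\mu}v\Big\|_{L^p(\R,W^{s,q}_\varphi)}\lesssim|\mu|^{\frac1p-\alpha}\|\an{h_\mu}^\kappa v\|_{L^2_\varphi}\lesssim|\mu|^\gamma\|v\|_{H^\kappa_\varphi},
\]
where the second inequality is \eqref{equiv}. Since $\kappa\leq\frac12$ and $\gamma\leq\frac12-\frac1q$, both \eqref{main-a} and \eqref{main-b} follow.

\smallskip
\emph{The case $p>q$.} Now $s>0$, and the weight $(\varphi/r)^\alpha$ is a multiplier which can be ignored. By \eqref{equiv} and unitarity,
\begin{equation}\label{energy}
\|e^{-ith_\mu}v\|_{L^\infty(\R,H^{1/2}_\varphi)}\lesssim\|\an{h_\mu}^{1/2}v\|_{L^2_\varphi}\lesssim|\mu|^{1/2}\|v\|_{H^{1/2}_\varphi}.
\end{equation}
This is the case $p=\infty$. Otherwise let $p_*=2+4/N$, so that $(p_*,p_*)$ is admissible for the same $N$, and let $\vartheta=1-p_*/p\in(0,1)$. Then $s=\vartheta/2$ and $\frac1q=\frac{1-\vartheta}{p_*}+\frac\vartheta2$, whence
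\begin{equation}\label{interp}
[L^{p_*}(\R^n),H^{1/2}(\R^n)]_\vartheta=W^{s,q}(\R^n).
\end{equation}
In particular $\|z\|_{W^{s,q}_\varphi}\lesssim\|z\|_{L^{p_*}_\varphi}^{1-\vartheta}\|z\|_{H^{1/2}_\varphi}^\vartheta$. Take $z=e^{-ith_\mu}v$, integrate in time, and use \eqref{energy} together with the estimates just proved for $(p_*,p_*)$. The exponents $\frac1p-\alpha$ and $\frac12-\frac1p$ are affine functions of $\frac1p$, so we get \eqref{main-a} and \eqref{main-b}. \qed

\section{Admissible manifolds and general data}\label{sec:last}

\subsection{Proof of Proposition \ref{prop:adm}}\label{sub:adm}

Write $\dot F=rF'$, and put $\sigma=r/\varphi$ and $z=\sigma-2\dot\sigma$. We have $\sigma-\dot\sigma=\sigma^2\varphi'$, so $\sigma\to1$ and $\dot\sigma\to0$ as $r\to0$. For real $\nu$, a computation gives
\begin{gather}
r^2V_\nu=\nu^2\sigma^2+\nu(\sigma-\dot\sigma),\label{V1}\\
1-4r^2(rV_\nu)'=1+4\nu^2\sigma z+\nu Y,\qquad Y=\sigma+3z-2\dot z .\label{V2}
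\end{gather}

\emph{Assumptions \textbf{\textup{(A)}}.} The spectrum of $\mathcal D_\K$ is discrete, so there is $\mu\in\mathcal S$ with $|\mu|=\mu_0$. Let $\delta=\min\delta_\varphi(\pm\mu)$ and $w=\mu_0\sigma$. By \eqref{V1} with $\nu=-\mu_0$,
\begin{equation}\label{riccati}
\big(w-\tfrac12\big)^2+\dot w\geq\tfrac\delta4 .
\end{equation}
Letting $r\to0$ and using $\mu_0\geq\frac12$, we find $w(0)\geq w_0:=\frac12(1+\sqrt\delta)$. By \eqref{riccati}, $\dot w>0$ wherever $\frac12\leq w<w_0$. Hence $w\geq w_0$ everywhere, and so $\sup\varphi/r<2\mu_0$.

Averaging \eqref{V2} over $\nu=\pm\mu_0$ gives $1+4w(w-2\dot w)\geq0$. Together with \eqref{riccati}, this yields
\begin{equation}\label{sandwich}
0<\frac{w_0}2-\frac1{8w_0}\leq\frac w2-\frac1{8w}\leq w-\dot w\leq w^2+\frac14 .
\end{equation}
Since $w-\dot w=w^2\varphi'/\mu_0$, we see that $\varphi'>0$, and therefore $V_{-\mu_0}\leq V_\mu$. So $w^2-w+\dot w=r^2V_{-\mu_0}$ is bounded above. Thus $\dot w<0$ wherever $w$ is large, and $w$ is bounded. Now \eqref{sandwich} shows that $\varphi'$ lies between two positive constants.

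\smallskip
\emph{The lower bound on $\delta_\varphi$.} If $\mathcal S$ is finite there is nothing to prove. Otherwise, as $\sigma\sim1$, we can fix $\mu_1\in\mathcal S$ with $1/|\mu_1|\leq\frac12\inf\sigma$. By \eqref{V2} with $\nu=\pm\mu_1$,
\[
|Y|\leq4|\mu_1|\sigma z+\sigma/2,\qquad\text{hence}\qquad2\dot z\geq\sigma/2+(3-4|\mu_1|\sigma)z .
\]
So there is $c\in(0,1)$ such that $\dot z>0$ wherever $|z|\leq c$. Since $z\to1$ as $r\to0$, we get $z\geq c$ everywhere, and then $|Y|\lesssim\sigma z$. For large $|\nu|$, it follows that \eqref{V2} is at least $1$. Also $V_\nu\geq0$ for large $|\nu|$, since $\varphi'$ is bounded. Thus $\delta_\varphi(\pm\mu)=1$ for all but finitely many $\mu\in\mathcal S$. \qed

\subsection{Proof of Theorem \ref{thm2}}

We first recall the separation of variables on the sphere \cite{Thaller,Chou,CH}. The polar frames identify the spinors on $\Sigma$ with the Euclidean ones, that is, with maps $\R^n\to\C^M$. There are an orthonormal basis $(\Phi^\pm_j)$ of $L^2(\Sph;\C^M)$ and eigenvalues $\mu_j$, all independent of $\varphi$, with $|\mu_j|\geq\frac{n-1}2$, such that $H$ acts on $v_j^+(r)\Phi_j^++v_j^-(r)\Phi_j^-$ as $h_{\mu_j}$ acts on $v_j=(v_j^+,v_j^-)$. The covariant derivative of $\Sigma$ has the same radial part as the flat one. Its angular part is $r/\varphi$ times the flat one, plus a matrix of size $O(|\varphi'-1|/\varphi)$. This matrix is bounded, so $W^{s,q}(\Sigma)=W^{s,q}(\R^n)$ for $0\leq s\leq1$.

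Define $L$ by $L\Phi_j^\pm=|\mu_j|\Phi_j^\pm$. Then $L\geq1$, and $L$ commutes with $H$. For $\varphi=r$ we have $\mathcal D^2=-\Delta$, which in polar coordinates says that
\[
-\Delta_{\Sph}\Phi_j^\pm=\Big(\mu_j^2\pm\mu_j-\frac{(n-1)(n-3)}4\Big)\Phi_j^\pm .
\]
So $L^2$ and $1-\Delta_{\Sph}$ are diagonal in the same basis, with comparable eigenvalues. By Hardy's inequality and \eqref{hardy}, it follows that
\[
\|u_0\|_{H^1(\Sigma)}^2\sim\sum_j\Big(\|v_j\|^2_{H^1_\varphi}+\mu_j^2\|v_j/r\|^2_{L^2_\varphi}\Big)\sim\|\an Hu_0\|^2_{L^2(\Sigma)},
\]
where $v_j$ are the radial components of $u_0$. By interpolation,
\begin{equation}\label{equiv-full}
\|u_0\|_{H^a(\Sigma)}\sim\|\an H^au_0\|_{L^2(\Sigma)},\qquad0\leq a\leq1 .
\end{equation}

We claim that
\begin{equation}\label{claim}
\Big\|\Big(\frac\varphi r\Big)^\alpha e^{-itH}u_0\Big\|_{L^p(\R,W^{s,q}(\Sigma))}\lesssim\|L^{1/p}\an H^{1/2}u_0\|_{L^2(\Sigma)} .
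\end{equation}
Suppose first that $p\leq q$. Choose $\ell$ as in \eqref{choice}, and let $F=r^{-\alpha}\varphi^{(n-1)/2}e^{-itH}u_0$. By \eqref{emb-full} and the Sobolev embedding $H^\alpha(\Sph)\subset L^q(\Sph)$, the left hand side of \eqref{claim} is at most a constant times
\[
\|L^\alpha F\|_{L^p_tL^\ell_rL^2(\Sph)}\leq\Big(\sum_j|\mu_j|^{2\alpha}\big\|r^{-\alpha}T_2e^{-ith_{\mu_j}}v_j\big\|^2_{L^pL^\ell}\Big)^{1/2}.
\]
Here we used orthogonality on the sphere and Minkowski's inequality, as $p,\ell\geq2$. By Proposition \ref{prop:weighted}, the $j$-th term of the sum is $\lesssim|\mu_j|^{2/p}\|\an{h_{\mu_j}}^{1/2}v_j\|^2_{L^2_\varphi}$. This proves \eqref{claim} for $p\leq q$. For $p=\infty$ it follows from \eqref{equiv-full} and unitarity. For $q<p<\infty$ we drop the weight as in Subsection \ref{sub:proof}, and use complex interpolation between $p=p_*$ and $p=\infty$, with \eqref{interp}.

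Finally, for $X,Z\geq1$ and $\frac1{pb}+\frac1{2a}\leq1$ we have $X^{1/p}Z^{1/2}\leq\max(X^b,Z^a)$. Apply this to the commuting operators $L$ and $\an H$. By \eqref{equiv-full}, the right hand side of \eqref{claim} is $\lesssim\|u_0\|_{H^{a,b}(\Sigma)}$. \qed

\appendix

\section{Comments on the dependence on \texorpdfstring{$\mu$}{mu}}

We justify Remark \ref{rem:false}; this is not needed for the proofs above. The radial norm of the datum does not see its angular momentum, but the flow converts angular momentum into radial momentum.

\begin{proposition}
Let $\varphi(r)=r$ and $m\in\R$, and let $(p,q)$ be admissible with $p>q$. There are $v\in C_c^\infty((0,\infty);\C^2)$ and $c>0$, independent of $\mu$, such that for all large $\mu$
\[
\|e^{-ith_\mu}v\|_{L^p(\R,W^{s,q}_\varphi)}\geq c\,\mu^{s}.
\]
\end{proposition}

For $\varphi=r$ and $\mu\geq1$, condition \eqref{old-hyp} holds with $\delta_\varphi(\pm\mu)=1$. Taking $\K^{n-1}=\Sph$, we conclude that \eqref{old} fails whenever $\frac1q-\frac1p>\frac5p+\varepsilon$.

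\begin{proof}
Take a real $\chi\in C_c^\infty(1,2)$, $\chi\neq0$. Let $f=(\chi,\chi)$, $v=T_2^{-1}f$ and $u(t)=e^{-itD_m}f$. By finite speed of propagation, $u(t)$ is smooth and supported in $[\frac12,\frac52]$ for $0\leq t\leq\frac12$. The operator $G=-i(r\partial_r+\frac12)$ satisfies $i[D_m,G]=D$. Since $\an{D_mu,u}$ is conserved,
\[
\frac d{dt}\an{Gu,u}=\an{Du,u}=\an{Df,f}+O(1)=2\mu\int\frac{\chi^2}r\,dr+O(1).
\]
Also $\an{Gf,f}=0$. Hence $\an{Gu,u}\gtrsim\mu$ for $t\in[\frac14,\frac12]$ and large $\mu$.

On the other hand $\|u\|=\|f\|$, and $\|u'\|\lesssim\|Du\|=\|Df\|\lesssim\mu$ by \eqref{hardy} and \eqref{omega}. So for these times
\[
\mu\lesssim\|u\|_{H^s(\R)}\|u\|_{H^{1-s}(\R)}\lesssim\mu^{1-s}\|u\|_{H^s(\R)} .
\]
As $q\geq2$, multiplication by a cutoff supported in $(0,\infty)$ maps $W^{j,q}_\varphi$ into $H^j(\R)$ for $j=0,1$, and hence for $j=s$. Therefore $\mu^s\lesssim\|u(t)\|_{H^s(\R)}\lesssim\|e^{-ith_\mu}v\|_{W^{s,q}_\varphi}$ for all $t\in[\frac14,\frac12]$.
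\end{proof}

\end{document}
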